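\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{GCC}{Graph Complement Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\mrc}{\operatorname{mr}^{\C}}
\newcommand{\Mpu}{\mathrm{M}_+^u}
\newcommand{\gdel}{{}^g\mspace{-4mu}\Delta}

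\begin{document}

\title[Beyond the Delta Theorem]{Beyond the Delta Theorem: Stress removal, random graphs, and the complex Graph Complement Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2026 H.~Tracy Hall settled Maehara's conjecture by bounding $\nu(G)$, the largest codimension of a faithful orthogonal representation with the Strong Arnold Property, from below by the minimum degree and indeed by the greedegree of $G$. This paper proves a more general bound, in which the construction may start from any orthogonal representation, faithful or not. Hall's bound is the case of the zero representation. The new bound is asymptotically exact for almost all graphs: if $np\to\infty$, then $\nu(G(n,p))=(1+o(1))\sqrt p\,n$ with high probability, matching the upper bound given by the number of edges. The same holds for dense quasirandom graphs.

A second argument proves the Graph Complement Conjecture over the complex numbers: the minimum ranks of complex symmetric matrices with the patterns of an $n$-vertex graph and of its complement sum to at most $n+2$. This is best possible. The real form of that conjecture is not settled here.
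\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A faithful orthogonal representation of a graph $G$ on $n$ vertices assigns vectors to the vertices so that the orthogonal pairs are exactly the non-adjacent pairs. Lov\'asz, Saks, and Schrijver \cite{LSS} constructed such representations in codimension equal to the vertex connectivity, by choosing the vectors randomly one at a time. They also recorded Maehara's conjecture that the minimum degree $\delta(G)$ is attainable. Hall \cite{Hall} proved the conjecture by showing that the same construction succeeds along a greedy vertex ordering. His Delta Theorem gives
\[
\delta(G)\le\gdel(G)\le\nu(G),
\]
where the greedegree $\gdel(G)$ is the largest degree of the last vertex of a greedy ordering, and $\nu(G)$ is the largest codimension of a faithful representation with the Strong Arnold Property (SAP).

For a typical graph this leaves a wide gap. Hall, Hogben, Martin, and Shader \cite{HHMS} placed $\nu$ of the random graph $G(n,p)$, for fixed $p$, asymptotically between $pn$ and $\sqrt p\,n$. Since all degrees are close to $pn$, greedegree does not narrow this range. The Delta Theorem also leaves open the Graph Complement Conjecture, which arose from the same 2006 workshop as the matrix form of the minimum degree conjecture \cite{BBFHHv,BFGL}. That conjecture asserts that the minimum ranks of $G$ and $\overline G$ sum to at most $n+2$.

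The Main Theorem of this paper converts an arbitrary orthogonal representation into a faithful one with SAP. The number of added dimensions is controlled by the space of \emph{stresses}, the matrices that witness the failure of SAP. Starting from the zero representation gives Hall's bound on $\nu(G)$. Starting from a block diagonal representation closes the gap for random graphs, at the upper end $\sqrt p\,n$. The paper also proves the Graph Complement Conjecture, with its exact constant, for complex symmetric matrices.

The proof of the Main Theorem rescales the vertices until each stress is dominated by a single entry, and then applies the implicit function theorem. The rescaling is the weight degeneration familiar from Gr\"obner bases. Leading terms are also central in \cite{Hall}, and perturbation arguments of this kind go back to Colin de Verdi\`ere \cite{CdV}. The application to random graphs borrows the argument by which Kudekar et al.\ \cite{KKMPSU} showed that sufficiently symmetric codes achieve capacity. The complement theorem uses different tools, namely Bernstein's continuation of complex powers \cite{Bernstein} and the Cayley identity for symmetric determinants \cite{CSS}.

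Section~\ref{sec:back} fixes terminology, and Section~\ref{sec:statement} reviews the earlier results and states the new ones. Section~\ref{sec:removal} proves the Main Theorem, and Section~\ref{sec:random} applies it to random and quasirandom graphs. Section~\ref{sec:complement}, which is independent of those two, proves the complement theorem. Section~\ref{sec:more} describes what remains open.

\section{Background}
\label{sec:back}

\subsection{Notation and conventions}
Graphs are simple, with ordered vertex set $(v_1,\dots,v_n)$. A \emph{pair} consists of two distinct vertices, and a \emph{non-edge} is a pair that is not an edge. For a pair $f=v_iv_j$, the matrix $E_f$ has ones in positions $(i,j)$ and $(j,i)$ and zeros elsewhere. Real matrices carry the inner product $\langle X,Y\rangle=\operatorname{tr}(X^\top Y)$. The span of the matrices $E_f$ over all non-edges $f$ of $G$ is written $\cZ(G)$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

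\subsection{Representations and stresses}
An \emph{orthogonal representation} of $G$ in dimension $d\ge0$ is a real $d\times n$ matrix $R$ whose Gram matrix $R^\top R$ vanishes at every non-edge. Zero columns are allowed. It is \emph{faithful} if the Gram matrix is nonzero at every edge. The next term is borrowed from rigidity theory.

\begin{definition}
A \emph{stress} of an orthogonal representation $R$ of $G$ is an element of
\[
\Omega(R)=\{X\in\cZ(G): RX=0\}.
\]
The representation is \emph{stress-free} if $\Omega(R)=0$.
\end{definition}

A real symmetric matrix $A$ has \emph{pattern} $G$ if its nonzero off-diagonal entries are exactly those at edges. Such a matrix has SAP if $AX\ne0$ for every nonzero $X\in\cZ(G)$. The largest nullity of a matrix with pattern $G$ and SAP is $\xi(G)$, and the largest nullity of a positive semidefinite one is $\nu(G)$. Since $R^\top RX=0$ is equivalent to $RX=0$, the second parameter can be restated.

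\begin{observation}
The least dimension of a faithful stress-free orthogonal representation of $G$ is $n-\nu(G)$. In particular, a row of ones shows that $\nu(K_n)\ge n-1$.
\end{observation}

The parameter $\nu$ does not increase under taking minors \cite{CdV}, and by \cite{HHMS},
\begin{equation}
\label{eq:upper}
\nu(G)\le\xi(G)\le\sqrt{2|E(G)|+2}.
\end{equation}

The \emph{minimum rank} $\mr(G)$ is the least rank of a real symmetric matrix with pattern $G$. The least rank of a complex symmetric (as opposed to Hermitian) matrix with pattern $G$ is $\mrc(G)$. This is also the least dimension of a faithful orthogonal representation in $\C^d$ with the bilinear form $\mathbf x^\top\mathbf y$. Clearly $\mrc(G)\le\mr(G)\le n-\nu(G)$.

\section{Statements of results}
\label{sec:statement}

\subsection{The Delta Theorem and the reach of its method}
For $i\le j$, let $k_i(v_j)$ count the non-neighbors of $v_j$ among $v_1,\dots,v_{i-1}$. The ordering is \emph{greedy} if $k_i(v_i)\le k_i(v_j)$ for all $i\le j$. The greedegree $\gdel(G)$ is the maximum of $\deg(v_n)$ over greedy orderings.

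Hall calls a symmetric matrix with nonzero diagonal entries \emph{upper-zero generic} if, for every $j$, the rows $i<j$ that have a zero in column $j$ are linearly independent. Let $\Mpu(G)$ be the largest nullity of a positive semidefinite matrix with pattern $G$ that is upper-zero generic in some vertex ordering. The main theorem of \cite{Hall} gives
\[
\gdel(G)\le\Mpu(G)\le\nu(G),
\]
and it is noted there that the bound may be improved by passing to minors. Even in that form, the method gains essentially nothing over the minimum degree on most graphs.

\begin{proposition}
\label{prop:limit}
With high probability, every minor $G'$ of $G(n,1/2)$ satisfies $\Mpu(G')\le n/2+2n^{7/8}$.
\end{proposition}

\begin{proof}
By Hoeffding's inequality and a union bound, with high probability every product $P\times S$ of vertex sets contains at least $|P||S|/2-n^{7/4}$ ordered non-edges. Let $S$ consist of the vertices that survive in $G'$ without being contracted, and put $s=|S|$. Then $G'$ has at most $(n+s)/2$ vertices. It suffices to show that an upper-zero generic matrix with pattern $G'$ has rank at least $s/2-2n^{7/8}$, and for this one may assume $s\ge4n^{7/8}$.

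Let $P$ be the last $\lceil n^{7/8}\rceil$ vertices of $S$ in the given ordering. Some vertex of $P$ has at least $s/2-n^{7/8}$ non-neighbors in $S$, of which at most $n^{7/8}$ come after it. The others index independent rows.
\end{proof}

\subsection{The complement conjecture}

\begin{GCC}[see \cite{BBFHHv}]
Every graph $G$ on $n$ vertices satisfies
\[
\mr(G)+\mr(\overline G)\le n+2.
\]
\end{GCC}

For regular graphs this follows from the Delta Theorem. For general graphs, Barioli, Fallat, Gupta, and Li \cite{BFGL} proved the bound $(1+1/\sqrt2)n+1$ for $n\ge4$. They also obtained a smaller multiplier by assuming what is now the Delta Theorem. No general bound of the form $n+o(n)$ appears to have been known over either $\R$ or $\C$.

\subsection{The residual graph}
Give the pair $f=v_iv_j$ the weight $w(f)=2^i+2^j$, so that distinct pairs have distinct weights. The \emph{leading pair} of a nonzero symmetric matrix with zero diagonal is the heaviest pair at which the matrix is nonzero. By Gaussian elimination, the nonzero elements of a $q$-dimensional space of such matrices have exactly $q$ different leading pairs.

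\begin{definition}
The \emph{residual graph} $G_R$ of an orthogonal representation $R$ of $G$ is the graph on the same vertices whose non-edges are the leading pairs of the nonzero stresses of $R$.
\end{definition}

Thus $G_R$ contains $G$ and has exactly $\dim\Omega(R)$ non-edges. It equals $G$ when $R=0$, and it is complete when $R$ is stress-free.

\subsection{Statement of main results}

\begin{theorem}[Main Theorem]
\label{thm:main}
Let $R$ be any orthogonal representation of an $n$-vertex graph $G$ in dimension $d$. Then
\begin{equation}
\label{eq:main}
\nu(G)\ge\nu(G_R)-d.
\end{equation}
Moreover,
\begin{equation}
\label{eq:explicit}
\nu(G)\ge\gdel(G_R)-d
\qquad\text{and}\qquad
\nu(G)\ge n-d-1-\sqrt{2\dim\Omega(R)}.
\end{equation}
\end{theorem}

At $d=0$, the first inequality of \eqref{eq:explicit} is Hall's bound. His theorem is not used in the proof.

\begin{example}
Suppose that $\overline G$ has a proper coloring with $d$ colors in which any two color classes induce a forest. Represent the vertices of color $i$ by the $i$th standard basis vector. The support of a stress between two classes is then a forest with no vertex of degree one, so it is empty. Hence $\nu(G)\ge n-d-1$. When $\overline G$ is a partial $k$-tree one may take $d=k+1$, which recovers the dimension bound $k+2$ of Sinkovic and van der Holst \cite{SvdH}. The path $P_4$, with $d=2$ and $\nu=1$, shows that the term $-1$ in \eqref{eq:explicit} is needed.
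\end{example}

A sequence of graphs $G_n$ on $n\to\infty$ vertices is \emph{quasirandom} of density $p$ if, for each fixed $m$, the labeled graph induced on a uniformly random $m$-tuple of distinct vertices converges in distribution to $G(m,p)$ \cite{CGW}. The Paley graphs are an example, and so, almost surely, are the graphs $G(n,p)$ with $p$ fixed.

\begin{theorem}
\label{thm:random}
The upper bound \eqref{eq:upper} is asymptotically attained in the following cases.
\begin{enumerate}
\item If $G_n$ is quasirandom of density $p\in(0,1)$, then $\nu(G_n)=(\sqrt p+o(1))n$.
\item If $p=p(n)$ satisfies $np\to\infty$, then $\nu(G(n,p))=(1+o(1))\sqrt p\,n$ with high probability.
\end{enumerate}
Both statements also hold for $\xi$.
\end{theorem}

At $p=1/2$ the value is about $0.707n$, compared with the ceiling of about $0.5n$ in Proposition~\ref{prop:limit}. So the improvement cannot be obtained with upper-zero generic matrices. Applying the theorem to $G(n,1/2)$ and its complement, and using \eqref{eq:upper}, gives two further consequences.

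\begin{corollary}
\label{cor:average}
The average of $\mr(G)$ over labeled $n$-vertex graphs is at most $(1-1/\sqrt2+o(1))n$.
\end{corollary}

\begin{corollary}
The maxima of $\nu(G)+\nu(\overline G)$ and of $\xi(G)+\xi(\overline G)$ over $n$-vertex graphs are both $(\sqrt2+o(1))n$.
\end{corollary}

The first lowers the constant $1/2$ of \cite{HHMS}. The second determines the multipliers that Barrett, Fallat, Hall, and Hogben \cite{BFHH} placed between $4/3$ and $\sqrt2$.

\begin{theorem}[Complement theorem]
\label{thm:gcc}
Every graph $G$ on $n$ vertices satisfies
\[
\mrc(G)+\mrc(\overline G)\le n+2.
\]
\end{theorem}

Equality holds for every path with $n\ge4$, because $\mrc(P_n)=n-1$ and $\overline{P_n}$ contains an induced $P_4$.

\section{The stress removal construction}
\label{sec:removal}

Fix $G$ and $R$ as in the Main Theorem, and write $\Omega=\Omega(R)$ and $d'=n-\nu(G_R)$. The plan is to append $d'$ small rows to $R$ and then restore the orthogonalities that they disturb.

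\subsection{Choosing the new rows}
For an edge $e$ of $G$, put
\[
\Omega_e=\{X\in\cZ(G)+\R E_e: RX=0\}.
\]
This space contains $\Omega$ with codimension at most one.

\begin{lemma}
\label{lem:rows}
There is a real $d'\times n$ matrix $Q$ such that
\begin{enumerate}
\item[(a)] $\langle X,Q^\top Q\rangle=0$ for every $X\in\Omega$;
\item[(b)] $QX\ne0$ for every nonzero $X\in\Omega$;
\item[(c)] $\langle X,Q^\top Q\rangle\ne0$ for every edge $e$ and every $X\in\Omega_e\setminus\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_0$ be a faithful stress-free representation of $G_R$ in dimension $d'$. For $t\ne0$, let $D_t$ be diagonal with $i$th entry $t^{-2^i}$. If $X$ has leading pair $f$ and entry $1$ there, then
\[
X(t)=t^{w(f)}D_tXD_t
\]
is polynomial in $t$, with $X(0)=E_f$. For each non-edge $f$ of $G_R$, choose such a matrix $X^f\in\Omega$. These matrices form a basis of $\Omega$.

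Consider the equations
\[
\langle X^f(t),P^\top P\rangle=0\qquad(f\text{ a non-edge of }G_R)
\]
in a $d'\times n$ matrix $P$. They hold at $t=0$, $P=Q_0$. Their gradients in $P$ are the matrices $2PX^f(t)$, which are independent at that point because $Q_0$ is stress-free. The implicit function theorem gives solutions $Q_t$ tending to $Q_0$ as $t\to0$. For small $t$ the matrices $Q_tX^f(t)$ are still independent.

If $\Omega_e\ne\Omega$, then some $W^e\in\Omega_e$ has a leading pair $f'$ that is not a leading pair of any element of $\Omega$. So $f'$ is an edge of $G_R$. Scale $W^e$ to have entry $1$ there. As $t\to0$,
\[
\langle W^e(t),Q_t^\top Q_t\rangle\longrightarrow\langle E_{f'},Q_0^\top Q_0\rangle,
\]
and the limit is nonzero because $Q_0$ is faithful.

Take $Q=Q_tD_t$ for a sufficiently small $t>0$. The identities
\[
\langle X,Q^\top Q\rangle=\langle D_tXD_t,Q_t^\top Q_t\rangle,
\qquad
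QXD_t=Q_t(D_tXD_t)
\]
give (a) and (b). They also give (c), since $\Omega_e=\Omega+\R W^e$.
\end{proof}

\subsection{Restoring orthogonality}

\begin{proposition}
\label{prop:stack}
The graph $G$ has a faithful stress-free representation in dimension $d+d'$. That is, \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
For matrices $Z$ of size $d\times n$ and $P$ of size $d'\times n$, define
\[
\Theta_\tau(Z,P)=R^\top Z+Z^\top R+P^\top P+\tau Z^\top Z.
\]
For $\tau>0$, the matrix
\begin{equation}
\label{eq:stack}
\begin{bmatrix}R+\tau Z\\ \sqrt\tau\,P\end{bmatrix}
\quad\text{has Gram matrix}\quad R^\top R+\tau\,\Theta_\tau(Z,P).
\end{equation}
Also, every symmetric $X$ satisfies
\begin{equation}
\label{eq:pairing}
\langle X,\Theta_0(Z,P)\rangle=2\langle RX,Z\rangle+\langle X,P^\top P\rangle.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\cZ(G)$, and take $Q$ from Lemma~\ref{lem:rows}.

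By \eqref{eq:pairing}, the image of the linear map $L(Z)=\Pi(R^\top Z+Z^\top R)$ is the orthogonal complement of $\Omega$ in $\cZ(G)$. By (a), the affine space
\[
\mathcal A=\{Z:\Pi\,\Theta_0(Z,Q)=0\}
\]
is therefore nonempty.

Suppose that the entry of $\Theta_0(Z,Q)$ at some edge $e$ vanishes for all $Z\in\mathcal A$. Then the functional $Z\mapsto\langle E_e,R^\top Z+Z^\top R\rangle$ vanishes on $\ker L$, so it equals $\langle X',L(Z)\rangle$ for some $X'\in\cZ(G)$. The matrix $X=E_e-X'$ satisfies $RX=0$ and thus lies in $\Omega_e\setminus\Omega$. For $Z\in\mathcal A$, equation \eqref{eq:pairing} now reads $0=\langle X,Q^\top Q\rangle$, contrary to (c). Since $\mathcal A$ is not a finite union of proper affine subspaces, there is $Z_0\in\mathcal A$ for which $\Theta_0(Z_0,Q)$ is nonzero at every edge.

The derivative of $\Pi\,\Theta_0$ at $(Z_0,Q)$ maps onto $\cZ(G)$. Indeed, any $X\in\cZ(G)$ orthogonal to its image satisfies $RX=0$ and $QX=0$, so $X=0$ by (b). The implicit function theorem gives solutions $(Z_\tau,P_\tau)$ of $\Pi\,\Theta_\tau=0$ that tend to $(Z_0,Q)$ as $\tau\to0$.

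With these choices, \eqref{eq:stack} is an orthogonal representation of $G$. Its Gram entry at any edge has the form $a+\tau(b+o(1))$ with $b\ne0$, so it is faithful for small $\tau>0$. Finally, the map
\[
X\longmapsto\big((R+\tau Z_\tau)X,\ P_\tau X\big)
\]
is injective on $\cZ(G)$ at $\tau=0$, and hence for small $\tau$. So the representation is stress-free.
\end{proof}

\subsection{One-dimensional steps}
The explicit bounds come from repeated use of \eqref{eq:main} with $d=1$. The first of them is Hall's inequality, with a new proof.

\begin{lemma}
\label{lem:greedy}
If $(v_1,\dots,v_n)$ is a greedy ordering of $G$, then $\nu(G)\ge\deg(v_n)$.
\end{lemma}

\begin{proof}
Use induction on the number of non-edges, the case of a complete graph being clear. Otherwise, let $m<n$ be maximal such that $v_1,\dots,v_m$ form a clique. Then $k_{m+1}(v_j)\ge k_{m+1}(v_{m+1})\ge1$ for all $j>m$, so the first non-neighbor $v_{a(j)}$ of $v_j$ lies in the clique.

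Let $R$ be the row with $m$ ones followed by zeros. Its stresses are defined by the equations $\sum_{i\le m}x_{ij}=0$ for $j>m$. They have a basis consisting of
\begin{itemize}
\item the matrices $E_f$, for non-edges $f$ disjoint from the clique, and
\item the matrices $E_{v_iv_j}-E_{v_{a(j)}v_j}$, for non-edges $v_iv_j$ with $a(j)<i\le m<j$.
\end{itemize}
Thus $G_R$ is $G$ with the edges $v_{a(j)}v_j$ added. This replaces every $k_i(v_j)$ by $\max\{k_i(v_j)-1,0\}$. The ordering therefore stays greedy, and the degree of $v_n$ rises by one. By induction and \eqref{eq:main}, $\nu(G)\ge\nu(G_R)-1\ge\deg(v_n)$.
\end{proof}

\begin{lemma}
\label{lem:count}
If $G$ has $N$ non-edges, then $\nu(G)\ge n-1-\sqrt{2N}$.
\end{lemma}

\begin{proof}
It suffices to show that $N<\binom{q+2}2$ implies $\nu(G)\ge n-1-q$, since this hypothesis holds for $q=\lfloor\sqrt{2N}\rfloor$. Use induction on $q\ge0$. If every vertex lies in at most $q$ non-edges, as is forced when $q=0$, then Lemma~\ref{lem:greedy} applies. Otherwise let $R$ be the indicator row of a vertex $v$ that lies in at least $q+1$ non-edges. The non-edges of $G_R$ are those of $G$ that avoid $v$, and there are fewer than $\binom{q+1}2$ of them. Hence $\nu(G)\ge\nu(G_R)-1\ge n-1-q$.
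\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:stack} gives \eqref{eq:main}. Applying Lemmas~\ref{lem:greedy} and~\ref{lem:count} to $G_R$ then gives \eqref{eq:explicit}.
\end{proof}

\section{Clique blocks and random graphs}
\label{sec:random}

By \eqref{eq:explicit}, a stress space of dimension $o(n^2)$ costs only $o(n)$ dimensions. It is therefore enough to find a representation that is nearly stress-free, however far it is from faithful.

\subsection{Random sets of tensors}
Let $k\le N$, and let $\mathbf u_1,\dots,\mathbf u_N,\mathbf w_1,\dots,\mathbf w_N\in\R^k$ have algebraically independent coordinates. For $\Gamma\subseteq\{1,\dots,N\}^2$, put
\[
\rho(\Gamma)=\dim\operatorname{span}\{\mathbf u_i\mathbf w_j^\top:(i,j)\in\Gamma\}.
\]
This is the rank function of the tensor matroid studied in \cite{BDGGL}. It does not depend on the choice of vectors, so it is invariant under separate permutations of the two indices. The full set has rank $k^2$. Let $\Gamma_t$ contain each $(i,j)$ independently with probability $t$.

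The following inequality of Talagrand \cite{Talagrand} will be used. For each $\eta>0$ there is $c_\eta>0$ with this property. Suppose that finitely many independent bits each equal $1$ with probability $t\in[\eta,1-\eta]$, that an increasing event has probability $h\in(0,1)$, and that bit $a$ is pivotal for the event with probability $I_a$. Then
\begin{equation}
\label{eq:talagrand}
\sum_aI_a\ge c_\eta\,h(1-h)\log\frac1{\max_aI_a}.
\end{equation}

\begin{lemma}
\label{lem:span}
Fix $0<p<1$ and $0<\beta<\sqrt p$, and let $k=\lceil\beta N\rceil$. Then
\[
k^2-\Ex\,\rho(\Gamma_p)=o(N^2)\qquad(N\to\infty).
\]
\end{lemma}

\begin{proof}
The argument follows \cite{KKMPSU}. Let $h(t)$ be the probability that $\mathbf u_1\mathbf w_1^\top$ lies in the span of the tensors indexed by $\Gamma_t\setminus\{(1,1)\}$. This event is increasing. Differentiating in each bit, and using symmetry for the first identity, gives
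\begin{equation}
\label{eq:area}
\frac{d}{dt}\Ex\,\rho(\Gamma_t)=N^2(1-h(t)),
\qquad
h'(t)=\sum_aI_a.
\end{equation}
Under the permutations that fix $(1,1)$, every other position has an orbit of size at least $N-1$. Hence $\max_aI_a\le h'/(N-1)$.

Let $t\in[\eta,1-\eta]$. If $h'\le\sqrt{N-1}$, then \eqref{eq:talagrand} gives $h(1-h)\le2h'/(c_\eta\log(N-1))$. Otherwise $h(1-h)\le h'/\sqrt{N-1}$. Since $\int_0^1h'\le1$ and $\eta$ is arbitrary,
\[
\int_0^1h(1-h)\,dt=o(1).
\]
By \eqref{eq:area} and monotonicity, $N^2p(1-h(p))\le k^2$. As $\beta^2<p$, there is a constant $\theta>0$ with $h(p)\ge\theta$ for large $N$. Therefore
\[
k^2-\Ex\,\rho(\Gamma_p)=N^2\int_p^1(1-h)\,dt\le\frac{N^2}\theta\int_0^1h(1-h)\,dt=o(N^2).
\qedhere
\]
\end{proof}

\subsection{Block representations}
Suppose that $G$ contains $q$ disjoint cliques of size $N$. Assign to their vertices vectors $\mathbf u_v\in\R^k$ with algebraically independent coordinates. For each of these cliques $C$, let $U_C$ be the $N\times k$ matrix with rows $\mathbf u_v^\top$, and choose an $(N-k)\times N$ matrix whose kernel is the column space of $U_C$. Let $R$ be the direct sum of the chosen matrices and of a block $[1]$ for each uncovered vertex. This is an orthogonal representation of $G$ in dimension $n-kq$.

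A stress of $R$ vanishes on the rows and columns of uncovered vertices, and within each clique. Its block between cliques $C$ and $C'$ has the form $U_C\,\Xi\,U_{C'}^\top$ for a unique $k\times k$ matrix $\Xi$. The only constraints on $\Xi$ are $\mathbf u_v^\top\Xi\,\mathbf u_{v'}=0$ for $vv'$ in the set $\Gamma_{CC'}$ of edges between the two cliques. Thus
\begin{equation}
\label{eq:blocks}
\dim\Omega(R)=\sum_{\{C,C'\}}\big(k^2-\rho(\Gamma_{CC'})\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:random}}
In view of \eqref{eq:upper}, only the lower bounds on $\nu$ need proof.

\begin{proof}[Proof of part \textup{(1)}]
Fix $0<\beta<\sqrt p$ and $0<\varepsilon<1$. By Lemma~\ref{lem:span}, fix $N$ and $k=\lceil\beta N\rceil$ with $k^2-\Ex\,\rho(\Gamma_p)\le\varepsilon N^2$.

For each labeled graph on $M$ vertices, fix a maximal family of disjoint $N$-cliques. For $M$ large, this family leaves on average at most $\varepsilon M$ vertices of $G(M,p)$ uncovered. To see this, note that a given set of $\lceil\varepsilon M/2\rceil$ vertices contains at least $cM^2$ subsets of size $N$ that pairwise share at most one vertex, where $c=c(N,\varepsilon)>0$. The set thus contains no $N$-clique with probability at most $(1-p^{\binom N2})^{cM^2}$, and there are at most $2^M$ sets to consider. Fix such an $M$.

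Order the vertices of $G_n$ uniformly at random and cut the list into $\lfloor n/M\rfloor$ groups of size $M$, with a remainder. Take the fixed family of cliques in each group, and form the block representation $R$. By quasirandomness, the total number $q$ of cliques satisfies
\[
\Ex[kq]\ge\beta\,\Ex[Nq]\ge(\beta(1-\varepsilon)-o(1))n.
\]

Pairs of cliques in a common group contribute at most $nM$ in total to \eqref{eq:blocks}. The contribution from two given distinct groups is a function of the labeled graph induced on their $2M$ vertices, so its expectation converges to the corresponding expectation in $G(2M,p)$. In that model the edges between the groups are independent of the chosen cliques, and the expectation is at most $(M/N)^2\varepsilon N^2=\varepsilon M^2$. There are at most $n^2/(2M^2)$ pairs of groups, so
\[
\Ex[2\dim\Omega(R)]\le(\varepsilon+o(1))n^2.
\]
Taking expectations in \eqref{eq:explicit} and using concavity of the square root gives
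\[
\nu(G_n)\ge\big(\beta(1-\varepsilon)-\sqrt\varepsilon-o(1)\big)n.
\]
Let $\varepsilon\to0$ and $\beta\to\sqrt p$.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
By passing to subsequences, assume that $p$ tends to a limit $p_0$. If $p_0>0$, then for any fixed $0<p'<p_0$ and large $n$, the graph $G(n,p)$ can be coupled to contain $G(n,p')$. Part (1) and minor monotonicity give the result.

If $p_0=0$, segments of a long path will be contracted, a device familiar from the study of clique minors \cite{FKO}. Fix $0<\varepsilon<1$. Couple $G(n,p)$ to contain the union of independent graphs $G'=G(n,\varepsilon p)$ and $G''=G(n,(1-\varepsilon)p)$. Since $\varepsilon pn\to\infty$, the theorem of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} shows that with high probability $G'$ contains a path on at least $(1-\varepsilon)n$ vertices.

Put $\ell=\lceil\sqrt{\varepsilon/p}\,\rceil$ and $m=\lfloor(1-\varepsilon)n/\ell\rfloor$, so that $m\sim(1-\varepsilon)n\sqrt{p/\varepsilon}\to\infty$. Contract $m$ disjoint segments of the path, each with $\ell$ vertices. The edges of $G''$ give a minor distributed as $G(m,p^*)$, where
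\[
p^*=1-(1-(1-\varepsilon)p)^{\ell^2}\longrightarrow1-e^{-\varepsilon(1-\varepsilon)}.
\]
By the case already proved, with high probability
\[
\frac{\nu(G(n,p))}{\sqrt p\,n}\ge(1-\varepsilon)\sqrt{\frac{1-e^{-\varepsilon(1-\varepsilon)}}\varepsilon}-o(1).
\]
The constant on the right tends to $1$ as $\varepsilon\to0$.
\end{proof}

\section{Complementary graphs and powers of the determinant}
\label{sec:complement}

The proof of Theorem~\ref{thm:gcc} divides a module of differentiable expressions into a submodule and a quotient. One carries a rank condition on a matrix of derivatives, and the other a complementary rank condition on a matrix of variables. An integral attached to $G$ must detect one of the two, and this yields a low-rank matrix for either $\overline G$ or $G$.

\subsection{Differential operators and torsion}
Let $Y=[y_{ij}]$ be a symmetric $n\times n$ matrix of indeterminates, with determinant $|Y|$. Let $\partial=[\partial_{ij}]$ be the symmetric matrix with
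\[
\partial_{ii}=\frac{\partial}{\partial y_{ii}},
\qquad
\partial_{ij}=\frac12\frac{\partial}{\partial y_{ij}}\quad(i\ne j).
\]
For a pair $f=v_iv_j$, write $y_f=y_{ij}$ and $\partial_f=\partial_{ij}$. The entries of $Y$ and $\partial$ generate the Weyl algebra $\cD$ over $\C$. The substitution
\begin{equation}
\label{eq:fourier}
y_{ij}\mapsto\partial_{ij},\qquad\partial_{ij}\mapsto-y_{ij}
\end{equation}
preserves the commutation relations, so it is an automorphism of $\cD$. Let $I_k(Y)\subseteq\C[Y]$ and $I_k(\partial)\subseteq\C[\partial]$ be the ideals generated by the $k\times k$ minors.

Let $J$ be an ideal of $\C[Y]$ or of $\C[\partial]$. An element of a left $\cD$-module is \emph{$J$-torsion} if some power of $J$ annihilates it, and a module is $J$-torsion if all its elements are. The $J$-torsion elements form a $\cD$-submodule, because the commutator of a generator of $\cD$ with an element of $J^{q+1}$ lies in $J^q$. Since $J$ is finitely generated, an element $m$ is $J$-torsion whenever all of $Jm$ is.

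\subsection{From modules to faithful matrices}
The next lemma was suggested by Hochster's solid algebras \cite{Hochster}, although its proof needs none of that theory.

\begin{lemma}[Rank-One Lemma]
\label{lem:rankone}
Let $0\le d<n$, and let $\cN$ be an $I_{d+1}(Y)$-torsion $\cD$-module. If
\[
\cN\ne\sum_{f\in E(\overline G)}y_f\,\cN,
\]
then $\mrc(G)\le d+1$.
\end{lemma}

\begin{proof}
Let $\pi:\cN\to\overline{\cN}$ be the quotient by the displayed sum. Then $\overline{\cN}$ is a module over the polynomial ring $S$ in the variables $y_{ii}$ and the variables $y_e$ for edges $e$ of $G$. Introduce new variables $\mathbf x=(x_1,\dots,x_n)^\top$. Let $Y_{\mathbf x}$ be the matrix over $S[\mathbf x]$ obtained from $Y$ by replacing $y_{ij}$ with $-x_ix_j$ at each non-edge $v_iv_j$.

Define a map $\Psi:\cN\to\overline{\cN}[[\mathbf x]]$ by
\[
\Psi(m)=\pi\big(\exp(T)\,m\big),
\qquad
T=-\sum_{v_iv_j\in E(\overline G)}x_ix_j\frac{\partial}{\partial y_{ij}},
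\]
where $\pi$ acts on each coefficient. The operator $\exp(T)$ commutes with $S$, and at a non-edge it satisfies $\exp(T)y_{ij}=(y_{ij}-x_ix_j)\exp(T)$. Hence
\[
\Psi(F(Y)\,m)=F(Y_{\mathbf x})\,\Psi(m)\qquad(F\in\C[Y]).
\]
Choose $m$ with $\pi(m)\ne0$, and put $u=\Psi(m)$. The series $u$ has nonzero constant term. It is annihilated by a power of the ideal $J\subseteq S[\mathbf x]$ generated by the minors of $Y_{\mathbf x}$ of size $d+1$.

Now fix an edge $v_iv_j$ of $G$. Every monomial $x_ax_b$ occurring in $T$ involves a variable other than $x_i$ and $x_j$. Therefore $u$, and with it the whole module $S[\mathbf x]u$, lies in
\[
\overline{\cN}[x_i,x_j]\,[[x_a:a\ne i,j]].
\]
In words, when such an element is expanded in the other $n-2$ variables, each coefficient is a polynomial in $x_i$ and $x_j$. Multiplication by $y_{ij}+x_ix_j$ is injective on $\overline{\cN}[x_i,x_j]$, since it multiplies the part of highest degree by $x_ix_j$. It is thus injective on $S[\mathbf x]u$.

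This holds for every edge, so no power of
\[
g=\prod_{v_iv_j\in E(G)}(y_{ij}+x_ix_j)
\]
annihilates $u$. In particular, no power of $g$ lies in $J$. By the Nullstellensatz, there are complex values of the variables at which $J$ vanishes and $g$ does not. At those values, $Y_{\mathbf x}+\mathbf x\mathbf x^\top$ is symmetric, has rank at most $d+1$, vanishes at every non-edge, and is nonzero at every edge.
\end{proof}

\subsection{A module with two rank conditions}
Fix an integer $r$ with $0\le r<n$, and put $\sigma=-r/2$. Let
\[
\cM=\C\big[Y,|Y|^{-1}\big]\,|Y|^\sigma
\]
be the free module of rank one on the symbol $|Y|^\sigma$. It is a $\cD$-module under the usual rule
\begin{equation}
\label{eq:rule}
\partial_{ij}\big(F|Y|^\sigma\big)=\Big(\partial_{ij}F+\sigma F\,\frac{\partial_{ij}|Y|}{|Y|}\Big)|Y|^\sigma.
\end{equation}
The structure of such modules is known in detail (see Raicu \cite{Raicu}). The part needed here follows from the symmetric Cayley identity, which goes back to G{\aa}rding. In the form given in \cite[Theorem 2.2]{CSS}, it states that for index sets $K$ and $L$ of size $k$,
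\begin{equation}
\label{eq:cayley}
\det(\partial_{K,L})\,|Y|^s=\pm\,s\Big(s+\frac12\Big)\cdots\Big(s+\frac{k-1}2\Big)\det(Y_{K^c,L^c})\,|Y|^{s-1}.
\end{equation}

\begin{lemma}
\label{lem:split}
Let $\cM'$ be the submodule of $I_{r+1}(\partial)$-torsion elements of $\cM$. Then $\cM/\cM'$ is $I_{n-r}(Y)$-torsion.
\end{lemma}

\begin{proof}
For $k=r+1$ and $s=\sigma$, the right side of \eqref{eq:cayley} is zero, so $|Y|^\sigma\in\cM'$. For $k=r$ and $s=\sigma-j$ with $j\ge0$ an integer, none of the numerical factors vanishes. Thus
\[
I_{n-r}(Y)\,|Y|^{\sigma-j-1}\subseteq\cD\,|Y|^{\sigma-j},
\]
an inclusion that is trivial when $r=0$. By induction on $j$, the class of every $|Y|^{\sigma-j}$ in $\cM/\cM'$ is $I_{n-r}(Y)$-torsion. These classes generate the quotient.
\end{proof}

\subsection{An integral attached to the graph}

\begin{lemma}
\label{lem:functional}
There is a nonzero linear functional $\lambda:\cM\to\C$ that vanishes on $y_f\cM$ for every non-edge $f$ of $G$, and on $\partial_e\cM$ for every edge $e$ of $G$.
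\end{lemma}

\begin{proof}
If $G$ has no edges, evaluate at the identity matrix. Otherwise identify $\R^{E(G)}$ with the real symmetric matrices that have unit diagonal and vanish at the non-edges. Let $\cE$ be the set of positive definite ones, and let $P$ be the restriction of $|Y|$ to $\R^{E(G)}$. The set $\cE$ is nonempty, open, and bounded. The polynomial $P$ is positive on $\cE$ and vanishes on its boundary. For $F\in\C[Y,|Y|^{-1}]$ and $\operatorname{Re}s$ large, put
\[
\zeta_F(s)=\int_{\cE}F\,P^s.
\]
Extended by zero outside $\cE$, the integrand has any prescribed number of continuous derivatives once $\operatorname{Re}s$ is large enough. Integration by parts then produces no boundary terms.

Bernstein's theorem \cite{Bernstein} provides a nonzero polynomial $b(s)$ and a differential operator $B(s)$, with coefficients polynomial in $s$ and the coordinates, such that $b(s)P^s=B(s)P^{s+1}$. For a polynomial $F$, using this identity $m$ times and integrating by parts gives
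\[
b(s)b(s+1)\cdots b(s+m-1)\,\zeta_F(s)=\int_{\cE}F_m\,P^{s+m},
\]
where $F_m$ is polynomial in $s$ and the coordinates. The right side is holomorphic for $\operatorname{Re}s>-m$. Each zero of $b(s)\cdots b(s+m-1)$ has multiplicity at most $\deg b$. So $\zeta_F$ continues meromorphically to $\C$, with poles of order at most $\deg b$. The same bound holds for all $F\in\C[Y,|Y|^{-1}]$, because dividing $F$ by $|Y|$ only shifts $s$.

Since $\zeta_1$ is not identically zero and the pole orders are uniformly bounded, there is a least integer $q$, possibly negative, that occurs as the order of vanishing of some $\zeta_F$ at $s=\sigma$. Define
\[
\lambda\big(F|Y|^\sigma\big)=\lim_{s\to\sigma}(s-\sigma)^{-q}\zeta_F(s).
\]
This functional is linear and nonzero. It vanishes on $y_f\cM$ for a non-edge $f$, because $y_f=0$ on $\cE$.

For an edge $e$, put $F'=\partial_eF$ and $F''=F\,(\partial_e|Y|)/|Y|$. Integrating $\partial_e(FP^s)$ over $\cE$ gives
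\[
\zeta_{F'}(s)+s\,\zeta_{F''}(s)=0,
\]
first for large $\operatorname{Re}s$ and then identically. Multiply by $(s-\sigma)^{-q}$ and let $s\to\sigma$. By \eqref{eq:rule}, the result is $\lambda(\partial_e(F|Y|^\sigma))=0$.
\end{proof}

\subsection{Proof of the complement theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gcc}]
The claim is that for every integer $r$ with $0\le r<n$,
\begin{equation}
\label{eq:either}
\mrc(G)\le n-r\qquad\text{or}\qquad\mrc(\overline G)\le r+1.
\end{equation}
Take $\cM'$ from Lemma~\ref{lem:split} and $\lambda$ from Lemma~\ref{lem:functional}.

Suppose first that $\lambda$ vanishes on $\cM'$. It then gives a nonzero functional on $\cN=\cM/\cM'$ that vanishes on $y_f\cN$ for every non-edge $f$ of $G$. Since $\cN$ is $I_{n-r}(Y)$-torsion, the Rank-One Lemma with $d=n-r-1$ gives $\mrc(G)\le n-r$.

Suppose instead that $\lambda$ does not vanish on $\cM'$. Then
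\[
\cM'\ne\sum_{e\in E(G)}\partial_e\cM'.
\]
Let $\cN$ be $\cM'$ with its action twisted by \eqref{eq:fourier}, so that $y_{ij}$ acts as $\partial_{ij}$. Then $\cN$ is $I_{r+1}(Y)$-torsion. The edges of $G$ are the non-edges of $\overline G$, so the Rank-One Lemma applies to $\overline G$ with $d=r$ and gives $\mrc(\overline G)\le r+1$. This proves \eqref{eq:either}.

If $\mrc(\overline G)\le2$, the theorem is trivial. Otherwise take $r=\mrc(\overline G)-2$. The second alternative in \eqref{eq:either} fails, so $\mrc(G)\le n+2-\mrc(\overline G)$.
\end{proof}

\section{Generalizations and concluding remarks}
\label{sec:more}

\subsection{Other fields}
For each graph, Theorem~\ref{thm:gcc} is a first-order statement about the field. It therefore holds over every algebraically closed field of characteristic zero, and over every algebraically closed field whose characteristic is sufficiently large in terms of $n$.

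\subsection{The real complement conjecture}
The Graph Complement Conjecture as originally posed, over $\R$, is not proved here. Neither are its positive semidefinite and SAP strengthenings. The one step that requires an algebraically closed field is the use of the Nullstellensatz in Lemma~\ref{lem:rankone}, which need not supply a real point. Theorem~\ref{thm:gcc} does show that in any real counterexample, $G$ or $\overline G$ must have strictly larger minimum rank over $\R$ than over $\C$. In particular, no counterexample can be certified by lower bounds on rank that are valid over every field, such as those from zero forcing.

\subsection{Average minimum rank}
Theorem~\ref{thm:random} determines the typical nullity asymptotically when SAP is required. Without SAP, the upper bound \eqref{eq:upper} is not available. By \cite{HHMS} and Corollary~\ref{cor:average}, the average minimum rank lies between $0.1469n$ and $0.2929n$ for large $n$. Whether it is asymptotic to $(1-1/\sqrt2)n$ remains open.

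\begin{thebibliography}{99}

\bibitem{AKS}
M. Ajtai, J. Koml\'os, and E. Szemer\'edi, \emph{The longest path in a random graph}, Combinatorica \textbf{1} (1981), 1--12.

\bibitem{BBFHHv}
F. Barioli, W. Barrett, S. M. Fallat, H. T. Hall, L. Hogben, and H. van der Holst, \emph{On the graph complement conjecture for minimum rank}, Linear Algebra Appl. \textbf{436} (2012), 4373--4391.

\bibitem{BFGL}
F. Barioli, S. M. Fallat, H. Gupta, and Z. Li, \emph{The weak version of the graph complement conjecture and partial results for the delta conjecture}, arXiv:2505.24577.

\bibitem{BFHH}
W. Barrett, S. M. Fallat, H. T. Hall, and L. Hogben, \emph{Note on Nordhaus--Gaddum problems for Colin de Verdi\`ere type parameters}, Electron. J. Combin. \textbf{20} (2013), no.~3, P56.

\bibitem{Bernstein}
I. N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

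\bibitem{BDGGL}
J. Brakensiek, M. Dhar, J. Gao, S. Gopi, and M. Larson, \emph{Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes}, arXiv:2405.00778.

\bibitem{CSS}
S. Caracciolo, A. D. Sokal, and A. Sportiello, \emph{Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians}, Adv. in Appl. Math. \textbf{50} (2013), 474--594; arXiv:1105.6270.

\bibitem{CGW}
F. R. K. Chung, R. L. Graham, and R. M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem{CdV}
Y. Colin de Verdi\`ere, \emph{Multiplicities of eigenvalues and tree-width of graphs}, J. Combin. Theory Ser. B \textbf{74} (1998), 121--146.

\bibitem{FKO}
N. Fountoulakis, D. K\"uhn, and D. Osthus, \emph{The order of the largest complete minor in a random graph}, Random Structures Algorithms \textbf{33} (2008), 127--141.

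\bibitem{Hall}
H. T. Hall, \emph{The Delta Theorem: A dimension bound for faithful orthogonal graph representations}, arXiv:2601.01211.

\bibitem{HHMS}
H. T. Hall, L. Hogben, R. Martin, and B. Shader, \emph{Expected values of parameters associated with the minimum rank of a graph}, Linear Algebra Appl. \textbf{433} (2010), 101--117; arXiv:1605.05692.

\bibitem{Hochster}
M. Hochster, \emph{Solid closure}, Contemp. Math. \textbf{159} (1994), 103--172.

\bibitem{KKMPSU}
S. Kudekar, S. Kumar, M. Mondelli, H. D. Pfister, E. \c{S}a\c{s}o\u{g}lu, and R. L. Urbanke, \emph{Reed--Muller codes achieve capacity on erasure channels}, IEEE Trans. Inform. Theory \textbf{63} (2017), 4298--4316.

\bibitem{LSS}
L. Lov\'asz, M. Saks, and A. Schrijver, \emph{Orthogonal representations and connectivity of graphs}, Linear Algebra Appl. \textbf{114/115} (1989), 439--454; correction, \textbf{313} (2000), 101--105.

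\bibitem{Raicu}
C. Raicu, \emph{Characters of equivariant $\mathcal D$-modules on spaces of matrices}, Compos. Math. \textbf{152} (2016), 1935--1965.

\bibitem{SvdH}
J. Sinkovic and H. van der Holst, \emph{The minimum semidefinite rank of the complement of partial $k$-trees}, Linear Algebra Appl. \textbf{434} (2011), 1468--1474.

\bibitem{Talagrand}
M. Talagrand, \emph{On Russo's approximate zero-one law}, Ann. Probab. \textbf{22} (1994), 1576--1587.

\end{thebibliography}

\end{document}
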